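\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Si}{\Sigma}
\newcommand{\g}{\gamma}
\newcommand{\cone}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The Batyrev type classification by a change of lattice]
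{A short proof of the Batyrev type classification of\\
$\Q$--factorial projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Rossi--Terracini classification of $\Q$--factorial
projective toric varieties. The bordering conditions depend only on the real fan,
and one change of lattice produces the required bundle. All its weights can be
taken equal to $1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{RT}, M.~Rossi and L.~Terracini extended part of Batyrev's classification
of smooth toric varieties \cite{Bat} to the $\Q$--factorial projective case. They
relied on two earlier papers, on Gale duality over the integers \cite{RT-LA} and on
coverings by \emph{poly weighted spaces} (PWS), that is, $\Q$--factorial complete
toric varieties with free class group \cite{RT-Q}. We reprove their main theorem
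from textbook toric geometry, without using any result of these three papers.

\begin{theorem}[{\cite[Thms.~0.1, 3.4, 3.7, 3.8]{RT}}]\label{thm:main}
Let $X$ be a $\Q$--factorial projective toric variety of positive dimension, with
nef cone $\g$ and moving cone $\Mov$.
\begin{enumerate}
\item $X$ is a \emph{toric flip} (\S\,\ref{ssec:flips}) of a finite abelian quotient
of a PWS which is a \emph{toric cover} of a \emph{weighted projective toric bundle}
(WPTB, \S\,\ref{ssec:bundles}) if and only if $X$ has a \emph{good weight matrix}
(Definition~\ref{def:good}), if and only if $\Mov$ is \emph{maximally bordering}
(Definition~\ref{def:maxbord}).
\item $X$ is itself a finite abelian quotient of a PWS which is a toric cover of a
WPTB if and only if $\g$ is maximally bordering.
\item $X$ is a finite abelian quotient of a PWS obtained from a toric cover of a
weighted projective space by repeatedly taking toric covers of WPTB's if and only
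if $\g$ is \emph{recursively maxbord} (Definition~\ref{def:maxbord}).
\item In each case the quotient can be taken to be the canonical one
(\S\,\ref{ssec:1cov}). It is unramified in codimension $1$, has Galois group
$\mu(X)=\Hom(\Tors\Cl(X),\C^*)$, and is trivial if and only if $\Cl(X)$ is free.
\end{enumerate}
\end{theorem}

The statement is assembled in \S\,\ref{ssec:proof} from Theorems~\ref{thm:bundle}
and \ref{thm:tower} and Proposition~\ref{prop:good}. These give somewhat more. In
case (2), $X$ itself is a toric cover of an ordinary projective bundle. In case (3),
it is a toric cover of a smooth variety, namely a generalized Bott manifold.

The model for such results is the smooth case. Kleinschmidt \cite{Kl} showed that a
smooth complete toric variety of Picard number $2$ is a projective bundle over a
projective space. Batyrev characterized projective toric bundles, and towers of
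them, by their primitive collections \cite[Prop.~4.1, Cor.~4.4]{Bat}. The proof in
\cite{RT} also passes through primitive collections. It then brings the weight
matrix into the form belonging to a bundle by a sequence of covers, which repair in
turn an unsaturated row lattice, non-primitive ray generators and non-Cartier
divisors.

All three defects concern the lattice, whereas the bordering conditions do not
depend on it. We therefore work first with the real fan. Maximal bordering means
that there is a positive relation $\sum_{k=0}^s w_kv_k=0$ among ray generators such
that every maximal cone omits exactly one of the $v_k$. Crossing one wall shows that
such a fan has the shape of a bundle. We then give the fibre the lattice generated
by the vectors $w_kv_k/d$, with $d$ sufficiently divisible, and obtain a projective
bundle in one step. There is no division into cases, and no use of primitive
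relations, contraction theorems or Hermite and Smith normal forms.

The ingredients have precedents. Proposition~\ref{prop:fibre} is in substance Reid's
description of an extremal contraction of fibre type \cite{Reid} (see also
\cite[\S\,3]{CDR} and \cite[\S\,2]{FS2}), and the criterion in it is a Gale dual form
of \cite[Prop.~2.8]{RT}. We include a direct proof. Fujino and Sato use a finite base
change to turn such a contraction into a fibre bundle, with induction on the Picard
number, when every effective divisor is nef \cite[proof of Prop.~5.3]{FS1}. Birkar
and Chen use a sublattice built from the $w_kv_k$ to turn the general fibre into a
projective space \cite[Lemma~3.3]{BC}. Theorem~\ref{thm:bundle} achieves both effects
with one overlattice and leaves the base unchanged. For criteria under which no cover
is needed, see \cite{FS2,FS3}.

Standard facts are collected in \S\,\ref{sec:prelim}. The work is done in
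\S\,\ref{sec:main}, which ends with an example. In \S\,\ref{sec:class} we construct
the canonical covering and deduce Theorem~\ref{thm:main}. References to \cite{RT}
follow the numbering of its arXiv version.

\section{Preliminaries and notation}\label{sec:prelim}

We work over $\C$. All fans are complete and simplicial.

\subsection{List of notation}
Let $X=X(\Si,N)$ be the toric variety of a fan $\Si$ and a lattice $N$ of rank $n$.
\begin{center}
\begin{tabular}{ll}
$M$ & the dual lattice of $N$;\\
$I$ & the set indexing the rays; a cone of $\Si$ is viewed as a subset of $I$;\\
$r$ & the Picard number $|I|-n$, also called the rank;\\
$v_i,\ D_i$ & the primitive generator and the prime divisor of the ray $i$;\\
$q_i$ & the class of $D_i$ in $F=\Cl(X)\otimes\R\cong\R^r$;\\
$\cone{Q_A}$ & the cone generated by the $q_i$ with $i\in A$, for $A\subseteq I$.
\end{tabular}
\end{center}
We write $A\setminus i$ for $A\setminus\{i\}$.

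\subsection{The secondary fan}
Two families $(v_i)$ and $(q_i)$, spanning real vector spaces $E$ and $F$, are
\emph{Gale dual} if the linear relations among the $v_i$ are exactly the vectors
$(\ell(q_i))_i$ with $\ell\in F^*$. This notion is symmetric, and each family
determines the other up to linear isomorphism. The exact sequence
\begin{equation}\label{eq:cl}
0\longrightarrow M\longrightarrow\Z^I\longrightarrow\Cl(X)\longrightarrow0
\end{equation}
of \cite[Thm.~4.1.3]{CLS} shows that our $v_i$ and $q_i$ are Gale dual. In
particular, for each maximal cone $\sigma$, the $q_i$ with $i\notin\sigma$ form a
basis of $F$.

Suppose that $X$ is projective. We use the following facts from
\cite[\S\S\,15.1--15.2]{CLS}. The effective, moving and nef cones of $X$ are,
respectively,
\begin{equation}\label{eq:cones}
\CQ=\cone{Q_I},\qquad
\Mov=\bigcap_{i\in I}\cone{Q_{I\setminus i}},\qquad
\g=\bigcap_{\sigma\text{ maximal}}\cone{Q_{I\setminus\sigma}}.
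\end{equation}
The cone $\g$ has dimension $r$ and is called the \emph{chamber} of $\Si$. The cone
$\Mov$ is the union of the chambers of the finitely many projective fans having the
same rays as $\Si$.

\begin{remark}\label{rem:real}
Replacing $v_i$ by $c_iv_i$, with $c_i>0$, replaces $q_i$ by $q_i/c_i$. So the cones
\eqref{eq:cones} can be computed from a Gale dual of any generators of the rays. Up
to a common linear isomorphism, \emph{they depend on $\Si$ and not on $N$}.
Projectivity, being the existence of a strictly convex support function, is also
independent of $N$.
\end{remark}

\subsection{Toric flips}\label{ssec:flips}
A \emph{toric flip} is an equivariant birational map between $\Q$--factorial
projective toric varieties which is an isomorphism in codimension $1$. Thus the toric
flips of $X$ are the varieties $X(\Si_1,N)$, where $\Si_1$ is a projective fan with
the same rays as $\Si$. We allow $\Si_1=\Si$.

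\section{The classification by a change of lattice}\label{sec:main}

Throughout this section $X=X(\Si,N)$ is projective.

\subsection{Bordering chambers and fibre collections}
A \emph{supporting hyperplane} is the kernel $H$ of a non-zero form $\ell\in F^*$
which is non-negative on $\CQ$.

\begin{definition}[{\cite[Defs.~2.5, 2.27]{RT}}]\label{def:maxbord}
A cone $C\subseteq\CQ$ is \emph{maximally bordering}, or \emph{maxbord}, with respect
to a supporting hyperplane $H$ if $\dim(C\cap H)=r-1$. In that case $H$ cuts out a
facet of $\CQ$. The cone $C$ is \emph{recursively maxbord} in $\CQ$ if $r=0$, or if it
is maxbord with respect to some $H$ and $C\cap H$ is recursively maxbord in
$\CQ\cap H$.
\end{definition}

In \cite{RT} toric covers are allowed between the steps of the recursion. By
Remark~\ref{rem:real} they do not change the cones. For $r=1$ the chamber is always
maxbord, with $H=0$.

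Given a supporting hyperplane $H=\ker\ell$, put
\[
w_i=\ell(q_i),\qquad P=\{i\in I: w_i>0\},\qquad J=I\setminus P .
\]
Then $\sum_{k\in P}w_kv_k=0$. Conversely, every non-trivial relation with
non-negative coefficients arises in this way. Let $K$ be the span of the $v_k$ with
$k\in P$, let $\pi\colon N_\R\to N_\R/K$ be the projection, and put $u_j=\pi(v_j)$ for
$j\in J$. Clearly
\begin{equation}\label{eq:cut}
\cone{Q_A}\cap H=\cone{Q_{A\cap J}}\qquad\text{for all }A\subseteq I .
\end{equation}

\begin{lemma}\label{lem:gale}
If the $q_j$, $j\in J$, span $H$, then they are Gale dual to the $u_j$.
\end{lemma}

\begin{proof}
We have $\sum_{j\in J}c_ju_j=0$ exactly when $(c_j)$ extends to a relation among all
the $v_i$. This means that $c_j=\lambda(q_j)$ for some linear form $\lambda$ on $F$,
or equivalently on $H$.
\end{proof}

We call $P$ a \emph{fibre collection} if every maximal cone of $\Si$ omits exactly one
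element of $P$.

\begin{proposition}\label{prop:fibre}
The chamber $\g$ is maxbord with respect to $H$ if and only if $P$ is a fibre
collection. In that case:
\begin{enumerate}
\item there is a family $T$ of subsets of $J$ such that the maximal cones of $\Si$ are
exactly the sets $\tau\cup(P\setminus k)$, with $\tau\in T$ and $k\in P$;
\item the cones $\cone{u_j:j\in\tau}$, $\tau\in T$, are the maximal cones of a
projective fan $\Si'$, the \emph{base fan}, whose rays are the pairwise distinct rays
$\cone{u_j}$, $j\in J$;
\item $\Si'$ has rank $r-1$, effective cone $\CQ\cap H$ and chamber $\g\cap H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be a maximal cone. The $q_i$ with $i\notin\sigma$ form a basis of $F$, so
$|P\setminus\sigma|\geq1$. By \eqref{eq:cut}, the cone
$\cone{Q_{I\setminus\sigma}}\cap H$ has dimension $r-|P\setminus\sigma|$, and it
contains $\g\cap H$. If $\g$ is maxbord with respect to $H$, this forces
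$|P\setminus\sigma|=1$.

Conversely, let $P$ be a fibre collection. Take a maximal cone
$\tau\cup(P\setminus k)$, with $\tau\subseteq J$, and take $k'\in P\setminus k$. The
wall $\tau\cup(P\setminus\{k,k'\})$ lies in a second maximal cone, which cannot omit
both $k$ and $k'$. That cone is therefore $\tau\cup(P\setminus k')$. This proves (1).

Fix $k\in P$. The cone $P\setminus k$ spans $K$. The images under $\pi$ of the cones
containing it form the fan $\Si'$ of its orbit closure \cite[Prop.~3.2.7]{CLS}, which
is projective because $X$ is. The rays of $\Si'$ correspond bijectively to the cones
of $\Si$ obtained by adding one ray to $P\setminus k$. Hence (2) follows from (1).

For $\tau\in T$, the $q_j$ with $j\in J\setminus\tau$ are $r-1$ independent vectors of
$H$. So Lemma~\ref{lem:gale} applies, and $\Si'$ has rank $r-1$. By
Remark~\ref{rem:real}, \eqref{eq:cones} and \eqref{eq:cut}, its effective cone is
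$\cone{Q_J}=\CQ\cap H$ and its chamber is
$\bigcap_{\tau\in T}\cone{Q_{J\setminus\tau}}=\g\cap H$. This proves (3). Since $\Si'$
is projective, its chamber has dimension $r-1$, so $\g$ is maxbord with respect
to $H$.
\end{proof}

\subsection{Toric bundles and covers}\label{ssec:bundles}
A \emph{toric cover} is the morphism $X(\Si,N)\to X(\Si,\widetilde N)$ induced by an
inclusion $N\subseteq\widetilde N$ of finite index. It is the quotient by the subgroup
$\widetilde N/N$ of the torus \cite[Prop.~3.3.7]{CLS}, and every finite subgroup of the
torus has this form. As in \cite{RT}, a \emph{finite abelian quotient} is a quotient by
such a subgroup. Neither operation changes the fan.

Let $X'=X(\Si',N')$ have primitive ray generators $v'_j$ and prime divisors $D'_j$.
Take $s\geq1$, Cartier divisors $E_k=\sum_ja_{kj}D'_j$ for $0\leq k\leq s$, and
positive integers $W=(w_0,\dots,w_s)$ with greatest common divisor $1$. The
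\emph{weighted projective toric bundle} $\PP^W(\CE)$ over $X'$ is the relative $\Proj$
of the symmetric algebra of $\CE=\bigoplus_k\CO(E_k)$, with $\CO(E_k)$ in degree $w_k$.
Over a point it is a weighted projective space. When all the weights are $1$ it is a
\emph{projective toric bundle} (PTB), written $\PP(\CE)$.

Let $N_W=\Z^{s+1}/\Z W$, and let $e_0,\dots,e_s$ be the images of the standard basis,
so that $\sum_k w_ke_k=0$. Then $\PP^W(\CE)$ has lattice $N'\oplus N_W$ and maximal
cones
\begin{equation}\label{eq:bundle}
\Big\langle v'_j+\sum_ka_{kj}e_k\ :\ j\in\tau\Big\rangle+\cone{e_k:k\neq i},
\qquad \tau\in\Si'\text{ maximal},\quad 0\leq i\leq s .
\end{equation}
The computation is that of \cite[Prop.~7.3.3]{CLS}, and we recall it. On the affine
chart $U_\tau$, the sheaf $\CO(E_k)$ is generated by a character $\chi^{m_k}$ with
$m_k(v'_j)=-a_{kj}$ for $j\in\tau$. The symmetric algebra is
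$\C[U_\tau][y_0,\dots,y_s]$, where $y_k=\chi^{m_k}t_k$ and $t_k$ is a variable of
degree $w_k$. A monomial $\chi^mt^c=\chi^{m-\sum c_km_k}y^c$ of degree $0$ is regular
on the chart $y_i\neq0$ exactly when $c_k\geq0$ for $k\neq i$ and
$m(v'_j)+\sum_ka_{kj}c_k\geq0$ for $j\in\tau$. These inequalities define the dual of
the cone \eqref{eq:bundle}.

\subsection{Maximally bordering chambers and bundles}

\begin{theorem}\label{thm:bundle}\hfill
\begin{enumerate}
\item Let $\g$ be maxbord with respect to $H$, with base fan $\Si'$, and let
$N'\supseteq\pi(N)$ be any lattice in $N_\R/K$. Then $X$ is a toric cover of a PTB over
$X(\Si',N')$.
\item If $X$ is a toric cover of a WPTB over $X(\Si',N')$, then $\g$ is maxbord with
respect to a hyperplane whose base fan is $\Si'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $P=\{0,\dots,s\}$. Any $s$ of the vectors $v_0,\dots,v_s$ are independent.
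So the relation $\sum_kw_kv_k=0$ is unique up to a scalar, and we may take the $w_k$ to
be integers. Choose a rational section of $\pi$, and use it to write
$N_\R=N'_\R\oplus K$. Let $v'_j\in N'$ be the primitive generator of $\cone{u_j}$. The
ray $j\in J$ of $\Si$ is then generated by a vector
\[
v'_j+\sum_kb_{kj}\,w_kv_k,\qquad b_{kj}\in\Q .
\]
For a positive integer $d$ put
\[
e_k=\frac{w_kv_k}{d},\qquad
\widetilde N=N'\oplus\sum_k\Z e_k,\qquad
E_k=\sum_{j\in J}d\,b_{kj}D'_j .
\]
If $d$ is sufficiently divisible, then $N\subseteq\widetilde N$, because
$\pi(N)\subseteq N'$, and every $E_k$ is Cartier, because $\Si'$ is simplicial. Fix such
a $d$.

Up to a scalar, the only relation among the $e_k$ is $\sum_ke_k=0$. So they generate
the lattice $N_W$ for $W=(1,\dots,1)$. The ray $j\in J$ is generated by
$v'_j+\sum_kd\,b_{kj}e_k$. By Proposition~\ref{prop:fibre}, the maximal cones of $\Si$
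are therefore the cones \eqref{eq:bundle}, with $a_{kj}=d\,b_{kj}$. Hence
$X(\Si,\widetilde N)=\PP\big(\bigoplus_k\CO(E_k)\big)$, and $N\subseteq\widetilde N$ gives
the cover.

(2) The maximal cones of $\Si$ are the cones \eqref{eq:bundle}. The relation
$\sum_kw_ke_k=0$ defines a supporting hyperplane, and the rays of $e_0,\dots,e_s$ form a
fibre collection. Projection along their span maps $\Si$ onto $\Si'$. Now apply
Proposition~\ref{prop:fibre}.
\end{proof}

\subsection{Recursively maxbord chambers and towers}
Call a toric variety a \emph{tower} if it is a point or a toric cover of a WPTB over a
tower. The towers of positive dimension are thus the varieties obtained from a toric
cover of a weighted projective space by repeatedly taking toric covers of WPTB's. A
\emph{generalized Bott manifold} is a point or a PTB over a generalized Bott manifold
\cite{CMS}.

\begin{theorem}\label{thm:tower}
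The following are equivalent:
\begin{itemize}
\item[(a)] $\g$ is recursively maxbord;
\item[(b)] $X$ is a toric cover of a generalized Bott manifold;
\item[(c)] $X$ is a tower.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=0$ the variety $X$ is a point, so let $r\geq1$.

Assume (a), and let $H$ be the first hyperplane of the recursion. By
Proposition~\ref{prop:fibre}(3), the base fan $\Si'$ has a recursively maxbord chamber.
By induction, $X(\Si',N')$ is a generalized Bott manifold for some lattice
$N'\supseteq\pi(N)$. Theorem~\ref{thm:bundle}(1) gives (b).

It is immediate that (b) implies (c).

Assume (c). By Theorem~\ref{thm:bundle}(2), $\g$ is maxbord with respect to some $H$
whose base fan is the fan of a tower. Its chamber is $\g\cap H$, which is recursively
maxbord in $\CQ\cap H$ by induction. This is (a).
\end{proof}

\subsection{Weight matrices and the moving cone}
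A \emph{weight matrix} of $X$ is a matrix whose columns are the coordinates of the
$q_i$, in some order, in a basis of $\Cl(X)/\Tors\Cl(X)$.

\begin{definition}\label{def:good}
A weight matrix is \emph{good} if it is non-negative and in row echelon form, say
\begin{equation}\label{eq:Q}
Q=\begin{pmatrix}Q'&Q''\\ 0\cdots0& w_0\cdots w_s\end{pmatrix}
\qquad\text{with all }w_k>0,
\end{equation}
and if
\begin{itemize}
\item[$(*)$] every non-zero vector in the real row space of $Q'$ has at least two
positive entries or at least two negative entries.
\end{itemize}
\end{definition}

This spells out the ``good conditions'' of \cite{RT}. They ask that $Q'$ satisfy the
axioms of a $W$--matrix \cite[Def.~1.3]{RT}, except possibly the saturation of its row
lattice. Full rank, positivity and the absence of zero columns pass from $Q$ to $Q'$.
The two remaining axioms exclude row vectors with a single non-zero entry, or with
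exactly two, of opposite signs. This is $(*)$. As in the proof of
\cite[Thm.~2.22]{RT}, the single entry is understood to be arbitrary, and not only $1$.

\begin{proposition}\label{prop:good}
$X$ has a good weight matrix if and only if $\Mov$ is maxbord.
\end{proposition}

\begin{proof}
The bottom row of a non-negative weight matrix in echelon form defines a hyperplane $H$
cutting out a facet of $\CQ$. Every facet arises in this way. Indeed, $\CQ$ is strongly
convex and all $q_i\neq0$, since completeness gives a relation among the $v_i$ with all
coefficients positive. So the facet belongs to a chain of faces
$0=G_0\subset\dots\subset G_r=\CQ$ with $\dim G_k=k$. Choose a basis
$\ell_1,\dots,\ell_r$ of $\Hom(\Cl(X),\Z)$ with $\ell_k$ zero on $G_{k-1}$ and positive
on $G_k\setminus G_{k-1}$. Order the $q_i$ by the first $G_k$ containing them. The
matrix $(\ell_k(q_i))$ is in echelon form. It becomes non-negative when, working
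upwards, we add to each row a large multiple of the row below.

So fix such an $H$ and such a matrix \eqref{eq:Q}. The row space of $Q'$ consists of the
vectors $(\lambda(q_j))_{j\in J}$ with $\lambda\in H^*$. By \eqref{eq:cones} and
\eqref{eq:cut},
\[
\Mov\cap H=\bigcap_{i\in I}C_i,\qquad\text{where }C_i=\cone{Q_{J\setminus i}} .
\]
We must show that this cone has interior points in $H$ exactly when $(*)$ holds.

If $(*)$ fails for $\lambda\neq0$, there are $a,b\in I$ with $\lambda\leq0$ on $C_a$ and
$\lambda\geq0$ on $C_b$. Then $\Mov\cap H\subseteq\ker\lambda$.

Suppose that $(*)$ holds. Then for each $i\in I$ the $q_j$ with $j\in J\setminus i$ span
$H$. Moreover, by Lemma~\ref{lem:gale}, the $u_j$ are non-zero and generate distinct
rays. Fix a scalar product on $N_\R/K$ and put $x=\sum_{j\in J}|u_j|\,q_j$. This point is
interior to $C_i$ for $i\in P$. For $i\in J$, Gale duality gives
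$\sum_{j\in J}(u_i\cdot u_j)\,q_j=0$, so
\[
x=\sum_{j\in J}\Big(|u_j|-\frac{u_i\cdot u_j}{|u_i|}\Big)q_j .
\]
By the Cauchy--Schwarz inequality, the coefficient is zero for $j=i$ and positive for
$j\neq i$. Hence $x$ is interior to this $C_i$ too.
\end{proof}

The last step is the Gale dual of the classical fact that points on a sphere are in
convex position.

\subsection{Examples}

\begin{example}[The smooth case]
Let $X$ be smooth with maxbord chamber, and take $N'=\pi(N)$. Any $s$ of the $v_k$,
$k\in P$, form a basis of $N\cap K$, so we may take all $w_k=1$. The base is smooth and
$v'_j=u_j$. With an integral section of $\pi$, the choice $d=1$ works in
Theorem~\ref{thm:bundle} and gives $\widetilde N=N$. So $X$ is itself a PTB, as in
\cite[Prop.~4.1]{Bat}.
\end{example}

\begin{example}
Consider the fan $\Si_8$ of \cite[Ex.~2.43]{RT}. Its rays in $N=\Z^4$ are generated by
the columns of
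\[
\begin{pmatrix}
1&0&0&-1&0&2&-4\\
0&1&0&-1&0&2&-4\\
0&0&1&-1&0&1&-2\\
0&0&0&0&1&-1&1
\end{pmatrix},
\]
and its maximal cones omit one index from each of $\{1,2\}$, $\{3,4\}$ and $\{5,6,7\}$.
Since $v_5+2v_6+v_7=0$, the last set is a fibre collection. The vectors
$v_1,v_2,v_5,v_6$ form a basis of $N$. Identify $\pi(N)$ with $\Z v_1\oplus\Z v_2$. The
base is the Hirzebruch surface $\mathbb F_1$, with $v'_3=-v_1-v_2$ and $v'_4=v_1+v_2$.
Take $d=4$, so that $e_0=v_5/4$, $e_1=v_6/2$ and $e_2=v_7/4$. Then
\[
\tfrac12v_3=v'_3+2e_0+e_1,\qquad v_4=v'_4-4e_0-2e_1 .
\]
Hence $X$ is a toric cover of degree $8$ of the generalized Bott manifold
$\PP(\CO(2E)\oplus\CO(E)\oplus\CO)$ over $\mathbb F_1$, where $E=D'_3-2D'_4$. The bundle
found in \cite{RT} has fibre $\PP(1,2,1)$.
\end{example}

\section{Classifying $\Q$--factorial projective toric varieties}\label{sec:class}

\subsection{The canonical 1-covering}\label{ssec:1cov}
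Let $\widehat N\subseteq N$ be the sublattice generated by the $v_i$, and put
$Y=X(\Si,\widehat N)$. The \emph{canonical quotient} is the map
$Y\to X=Y/(N/\widehat N)$. The next lemma is part of \cite[Thms.~2.1, 2.2]{RT-Q}, and we
include its proof.

\begin{lemma}\label{lem:cov}
The variety $Y$ is a PWS. The map $Y\to X$ is unramified in codimension $1$, and its
Galois group is $\mu(X)$. It is an isomorphism if and only if $\Cl(X)$ is free, if and
only if the $v_i$ generate $N$.
\end{lemma}

\begin{proof}
Each $v_i$ is primitive in both lattices, so the map is unramified along $D_i$. It is
\'etale over the torus. Let $\widehat M\supseteq M$ be the dual of $\widehat N$. The
surjection $\Z^I\to\widehat N$ splits, so $\Cl(Y)=\Z^I/\widehat M$ is free by
\eqref{eq:cl}. Since $\widehat M/M$ is finite, it is the torsion subgroup of
$\Cl(X)=\Z^I/M$. Its character group is $N/\widehat N$. The last assertion follows.
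\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}
Every PWS having $X$ as a finite abelian quotient has the fan $\Si$, and hence the same
cones as $X$ by Remark~\ref{rem:real}. The variety $Y$ is one such PWS. So (2) is
Theorem~\ref{thm:bundle} and (3) is Theorem~\ref{thm:tower}, applied to this PWS. In both
cases $Y$ may be used.

The cone $\Mov$ is the union of the finitely many chambers of the toric flips of $X$. It
is therefore maxbord with respect to $H$ if and only if one of these chambers is.
Together with (2) and Proposition~\ref{prop:good}, this proves (1).

Finally, (4) is Lemma~\ref{lem:cov}. In case (1), note that a toric flip changes neither
$N$ nor the $v_i$. It therefore preserves $\Cl(X)$, $\widehat N$ and the subgroup
$N/\widehat N$ of the torus, and the identity of $\widehat N$ lifts it to a toric flip
between the canonical coverings. \qed

\begin{remark}
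As in \cite{RT}, the bases of all the bundles can be taken to be PWS. Apply
Theorem~\ref{thm:bundle}(1) to $Y$ with $N'=\pi(\widehat N)$. This lattice is generated
by the $u_j$, hence by the $v'_j$, so the base is a PWS by Lemma~\ref{lem:cov}. In case
(3) its chamber is again recursively maxbord, and the step can be repeated. The base has
rank $r-1$, so it is a point only when $r=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bat} V.~V.~Batyrev, \emph{On the classification of smooth projective toric
varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{BC} C.~Birkar and Y.~Chen, \emph{Singularities on toric fibrations},
arXiv:2010.07651.

\bibitem{CDR} C.~Casagrande and S.~Di~Rocco, \emph{Projective $\Q$-factorial toric
varieties covered by lines}, arXiv:math/0512385.

\bibitem{CMS} S.~Choi, M.~Masuda and D.~Y.~Suh, \emph{Quasitoric manifolds over a product
of simplices}, arXiv:0803.2749.

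\bibitem{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Graduate
Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem{FS1} O.~Fujino and H.~Sato, \emph{Smooth projective toric varieties whose
nontrivial nef line bundles are big}, arXiv:0810.4279.

\bibitem{FS2} O.~Fujino and H.~Sato, \emph{Toric Fano contractions associated to long
extremal rays}, arXiv:1804.05302.

\bibitem{FS3} O.~Fujino and H.~Sato, \emph{An affine local criterion for toric projective
space bundles}, arXiv:2608.10849.

\bibitem{Kl} P.~Kleinschmidt, \emph{A classification of toric varieties with few
generators}, Aequationes Math. \textbf{35} (1988), 254--266.

\bibitem{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in: Arithmetic and
geometry, Vol.~II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 395--418.

\bibitem{RT-LA} M.~Rossi and L.~Terracini, \emph{$\Z$-linear Gale duality and poly
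weighted spaces (PWS)}, Linear Algebra Appl. \textbf{495} (2016), 256--288.

\bibitem{RT-Q} M.~Rossi and L.~Terracini, \emph{A $\Q$-factorial complete toric variety is
a quotient of a poly weighted space}, Ann. Mat. Pura Appl. (2017); arXiv:1502.00879.

\bibitem{RT} M.~Rossi and L.~Terracini, \emph{A Batyrev type classification of
$\Q$-factorial projective toric varieties}, Adv. Geom. \textbf{19} (2019), 433--476;
arXiv:1504.06515.

\end{thebibliography}

\end{document}
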